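\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\title{\Large Dynamic Facility Location: A $2.58$-Approximation\\ and a Separation from the Classic Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{dynamic facility location problem} of Eisenstat, Mathieu, and Schabanel, the metric on clients and facilities evolves over time. A solution pays opening and connection costs at every time step, and a switching cost whenever a client changes its facility. The best approximation ratio known for this problem has been $14$, due to An, Norouzi-Fard, and Svensson.

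We give a randomized $2.58$-approximation algorithm. It rounds the natural linear program by first opening every facility whose exponential clock rings before a deadline. Most clients are then served directly and move only when forced to. The others follow short random paths whose congestion we bound.

We also show that switching costs make the problem strictly harder. The approximation threshold of classic facility location is now known to be $\alpha\approx1.463$. We prove that, for some constant $\delta>0$, the dynamic problem has no $(\alpha+\delta)$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{abstract}

\section{Introduction}

The \emph{facility location problem} asks which facilities to open in a metric space so as to minimize their opening costs plus the total distance from the clients to the facilities serving them. Eisenstat, Mathieu, and Schabanel~\cite{EMS} introduced a \emph{dynamic} version in order to track groups in evolving networks. There is a separate metric for each of $T$ time steps, a facility is paid for at each step in which it is open, and every reassignment of a client costs a fixed amount. Thus the time steps cannot be solved independently.

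The approximability of the classic problem is now understood. Let $\alpha=1.463\ldots$ be the solution of $\alpha=1+2e^{-\alpha}$. Guha and Khuller~\cite{GK} showed that it is hard to beat $\alpha$, and for many years the best ratio was Li's $1.488$~\cite{Li}. Building on the iterative rounding of Byrka et al.~\cite{BGH} and a manuscript of OpenAI~\cite{OAI}, Hajiaghayi, Mahdian, and Mirrokni~\cite{HMM} recently attained $\alpha$. Much less is known about the dynamic problem. Eisenstat et al.\ gave a logarithmic approximation, and An, Norouzi-Fard, and Svensson~\cite{ANS} gave a $14$-approximation. To our knowledge, this ratio has not been improved, and the only known hardness is the one inherited from $T=1$.

In this paper we lower the ratio from $14$ to $2.58$ (Theorem~\ref{thm:main}). The guarantee is relative to the linear program (LP) used in~\cite{EMS,ANS}, and it holds separately for the opening, connection, and switching costs.

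The best one could hope for is that the ratio $\alpha$ extends to the dynamic problem. We show that it does not: for some absolute constant $\delta>0$, no $(\alpha+\delta)$-approximation algorithm exists unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem~\ref{thm:hard}). Our $\delta$ is very small, and we do not determine the exact threshold, which lies between $\alpha+\delta$ and $2.58$.

\paragraph{Related work.}
The closest work is~\cite{ANS}, from which we take several ideas: clocks shared by all time steps, a random order on the clients, connection paths of unbounded length, a product bound on the probability of a path, and the analysis of switches by changing one client at a time. Shared randomness of this kind was used earlier for labeling and cut problems~\cite{KT,BNS}. Opening extra facilities so that a fall-back path is rarely needed is standard for the classic problem~\cite{CS,MYZ,BA}. Our rule for directly served clients is Belady's furthest-in-future rule~\cite{Bel}. The hardness proof extends the coverage-based reductions of Feige~\cite{Fei} and Guha and Khuller~\cite{GK}, and obtains large girth by random sampling, in the spirit of Dinitz, Kortsarz, and Raz~\cite{DKR}.

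If one payment opens a facility for all time steps, the problem has no $o(\log T)$-approximation unless $\mathrm P=\mathrm{NP}$~\cite{EMS}; we do not consider that version. An online version is studied in~\cite{FKZ}.

\paragraph{Overview of our approach.}
We view the fractional connection of a client as a set of facility copies of measure one, which changes over time. Every copy whose clock rings before a deadline is opened. A client is \emph{covered} if its set contains a copy that rang before time $2$, which happens with probability $1-e^{-2}$. Always following the smallest clock would make a covered client switch both when its copy leaves the set and when a better one enters. We instead let it stay until its copy leaves, and then choose the copy that will remain longest. A concave potential bounds the resulting number of switches (Lemma~\ref{lem:lazy}).

For the other clients we need a fall-back. Each client carries a \emph{token}, a uniformly random copy from its set, which moves exactly as often as the LP moves the client. Each copy is \emph{owned} by the first client, in a random order, whose set contains it. An uncovered client goes to its token, then to the token's owner, and so on, until it meets a covered client or a client that owns its own token. Traced backwards, such a path can grow only through copies not seen before, and every new unit of measure is a further chance of being covered. This bounds the congestion of the paths (Lemma~\ref{lem:load}), and with it their connection and switching costs. The factor-$2$ preprocessing of~\cite{EMS,ANS} is not needed.

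The hardness proof adds \emph{commuters} to a hard instance of the classic problem. A commuter alternates between two lists of facilities. In a YES-instance it needs one switch per alternation. In a NO-instance the facilities available to it leave and enter in an unfavorable order, and every indirect route is interrupted when another commuter moves. The extra switches push its ratio above $\alpha$.

\vspace{2ex}
The main open question is the exact threshold. A natural next step is to decide whether the ratio $2$ can be achieved.

\section{Preliminaries}

\subsection{Facility Location in Evolving Metrics}

\paragraph{Problem definition.}
The input consists of facilities $F$ with opening costs $f_i\ge0$, clients $C$, a switching cost $g\ge0$, and metrics $d_1,\dots,d_T$ on $F\cup C$. A solution specifies sets $A_t\subseteq F$ and assignments $\phi_t:C\to A_t$. Its cost is
\[
\sum_{t}\sum_{i\in A_t}f_i+\sum_{t}\sum_{j\in C}d_t(\phi_t(j),j)+g\sum_{t<T}\sum_{j\in C}\one{\phi_t(j)\ne\phi_{t+1}(j)} .
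\]

\paragraph{Linear programming relaxation.}
We use the relaxation of~\cite{EMS}:
\begin{align*}
\text{minimize }\ &\sum_{i,t}f_iy_i^t+\sum_{i,j,t}d_t(i,j)x_{ij}^t+g\sum_{i,j,\,t<T}z_{ij}^t\\
\text{subject to }\ &\textstyle\sum_i x_{ij}^t=1,\qquad 0\le x_{ij}^t\le y_i^t\le1,\qquad z_{ij}^t\ge x_{ij}^t-x_{ij}^{t+1},\qquad z_{ij}^t\ge 0 .
\end{align*}

\subsection{Preprocessing}

Fix a feasible solution $(x,y,z)$. Let $\Omega=F\times[0,1)$, with Lebesgue measure $\mu$ on each interval. We call $(i,h)\in\Omega$ a \emph{copy} of $i$; connecting to a copy means connecting to its facility. Put
\[
S_j^t=\{(i,h):h<x_{ij}^t\},\qquad \Delta_j^t=\mu(S_j^t\setminus S_j^{t+1}).
\]
Then $\mu(S_j^t)=1$, and hence $\Delta_j^t=\mu(S_j^{t+1}\setminus S_j^t)$. Moreover $\Delta_j^t\le\sum_iz_{ij}^t$. We define $S_j^s$ for real $s\in[1,T]$ by interpolating $x_{ij}^s$ linearly between integers. These sets also have measure one.

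\subsection{Exponential Clocks}

We use the continuous form of exponential clocks: a Poisson process $\Pi$ of unit intensity on $\Omega\times[0,\gamma]$. If $(\omega,\tau)\in\Pi$, we say that $\omega$ \emph{rings} at $\tau$. We need two standard properties (see~\cite{LP}).
\begin{enumerate}
\item The number of rings in a region of measure $m$ is Poisson with mean $m$, and disjoint regions are independent.
\item (Mecke formula.) For measurable $G\ge0$, we have $\E\sum_{p\in\Pi}G(p,\Pi\setminus\{p\})=\int\E\,G(p,\Pi)\,dp$.
\end{enumerate}
As in~\cite{ANS}, we allow sampling of real random variables and ignore events of probability zero.

\section{Description of Algorithm}

Let $\gamma=2.44$. A copy is \emph{early} if it rings in $[0,2]$, and \emph{late} if it rings in $(2,\gamma]$. Client $j$ is \emph{covered} at step $t$ if $S_j^t$ contains an early copy.

\begin{description}
\item[Random choice:] Independently sample the rings $\Pi$, a uniformly random ranking of the clients, and for each client $j$ a sequence of \emph{tokens} $\sigma_j^1,\dots,\sigma_j^T$. The token $\sigma_j^1$ is uniform in $S_j^1$. If $\sigma_j^t\in S_j^{t+1}$, then $\sigma_j^{t+1}=\sigma_j^t$; otherwise $\sigma_j^{t+1}$ is uniform in $S_j^{t+1}\setminus S_j^t$. Thus $\sigma_j^t$ is uniform in $S_j^t$ for every $t$. The \emph{owner} of a copy $\omega$ at step $t$ is the client of smallest rank among those with $\omega\in S_j^t$.

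\item[Opening and connecting:] At step $t$, open $i$ if some copy $(i,h)$ with $h<y_i^t$ is early or late, or if some uncovered client owns its token and that token is a copy of $i$. Connect each client $j$ as follows.
\begin{enumerate}
\item If $j$ is covered, use the early copy selected by the \emph{lazy rule} below.
\item Otherwise, if $S_j^t$ contains a late copy, use the copy of $S_j^t$ that rings first.
\item Otherwise, use the last copy on the \emph{connection path} of $j$, defined below.
\end{enumerate}
\end{description}

\paragraph{The lazy rule.}
For each client $j$, let $s$ run continuously from $1$ to $T$. Call an early copy \emph{present} while it lies in $S_j^s$. The rule holds a present copy, or the symbol $\bot$ if there is none. It makes a selection at $s=1$, whenever the copy it holds leaves, and whenever a copy enters while it holds $\bot$. Each time it selects a present copy that will remain present, without interruption, for the longest time (or $\bot$ if none is present). At step $t$ we use the copy held at $s=t$.

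\paragraph{Connection paths.}
Fix a time step. Every uncovered client has a connection path, which starts at that client and uses three kinds of moves.
\begin{itemize}
\item From an uncovered client $k$, it makes a \emph{token move} to the token of $k$. If $k$ owns this copy, the path ends.
\item From a token owned by another client, it makes an \emph{owner move} to that owner.
\item From a covered client $k$, it makes a \emph{clock move} to the copy in the set of $k$ that rings first, and ends.
\end{itemize}
Ranks strictly decrease along the path, so it ends, and its last copy belongs to an open facility. Note that connection paths do not depend on the late rings. The expected number of rings is $\gamma|F|$, so the algorithm runs in expected polynomial time.

\section{Analysis}

Let $A_t$ and $\phi_t$ denote the output of the algorithm.

\begin{lemma}\label{lem:main}
For every facility $i$ and time step $t$,
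\begin{align}
\Pr[i\in A_t]&\le(\gamma+e^{-2})\,y_i^t,\label{eq:open}\\
\E\sum_jd_t(\phi_t(j),j)&\le(2+e^{-2}+5e^{-\gamma})\sum_{i',j}d_t(i',j)\,x_{i'j}^t.\label{eq:conn}
\end{align}
Moreover,
\begin{equation}
\E\sum_{j,\,t<T}\one{\phi_t(j)\ne\phi_{t+1}(j)}\le\Bigl(\frac12+\frac{61}{6}e^{-2}+8e^{-\gamma}\Bigr)\sum_{j,\,t<T}\Delta_j^t.\label{eq:switch}
\end{equation}
\end{lemma}

Since $e^{-2}<0.13534$ and $e^{-\gamma}<0.08717$, the three coefficients are less than $2.576$, $2.572$, and $2.574$. Rounding an optimal LP solution therefore gives the following.

\begin{theorem}\label{thm:main}
Dynamic facility location has a randomized algorithm whose expected cost is at most $2.58$ times the optimum of the LP relaxation.
\end{theorem}

By \eqref{eq:open}, the theorem also holds if the opening costs depend on $t$. The next three subsections prove the three inequalities.

\subsection{Bounding the opening cost}

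The probability that some copy $(i,h)$ with $h<y_i^t$ rings is at most $\gamma y_i^t$. Tokens, ranks, and rings are independent. Hence the expected number of uncovered clients that own their token and have it at $i$ is
\[
e^{-2}\sum_j\int_0^{x_{ij}^t}\Pr[j\text{ owns }(i,h)]\,dh\le e^{-2}y_i^t,
\]
because a copy has at most one owner. This proves \eqref{eq:open}.

\subsection{Bounding the connection cost}

A \emph{configuration} consists of sets $S_j\subseteq\Omega$ of measure one and tokens $\sigma_j$ uniform in $S_j$, for $j\in C$. The tokens are independent of each other, of the ranks, and of the rings. Each time step gives a configuration, and owners and connection paths are defined in any configuration. Write $C(\omega)=\{j:\omega\in S_j\}$.

\subsubsection{The probability of a trail}

Fix a configuration and a client $k$. Suppose that a connection path reaches $k$, and read it backwards from $k$ to its start:
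\[
k=k_0,\ \omega_1,\ k_1,\ \dots,\ \omega_r,\ k_r\qquad(r\ge0).
\]
For each $\ell\ge1$, the client $k_\ell$ is uncovered, its token is $\omega_\ell$, and $k_{\ell-1}$ owns $\omega_\ell$. Ranks increase with $\ell$. Define
\[
N_\ell=S_{k_\ell}\setminus(S_{k_0}\cup\dots\cup S_{k_{\ell-1}}),\qquad \delta_\ell=\mu(N_\ell),
\]
so that $N_0=S_k$. The clients $k_0,\dots,k_{\ell-2}$ have smaller rank than the owner of $\omega_\ell$, so their sets do not contain $\omega_\ell$. Therefore
\begin{equation}\label{eq:trail}
\omega_\ell\in N_{\ell-1}\quad\text{and}\quad k_\ell\in C(\omega_\ell)\qquad(\ell=1,\dots,r).
\end{equation}
Call any sequence satisfying \eqref{eq:trail} a \emph{trail} of length $r$. Let $\nu$ be the measure on trails of all lengths under which, successively, $\omega_\ell$ is integrated over $N_{\ell-1}$ with respect to $\mu$ and $k_\ell$ is averaged uniformly over $C(\omega_\ell)$. The trail of length zero has mass one.

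\begin{lemma}\label{lem:trail}
Let $\mathcal E$ be an event determined by the rings and by $\sigma_k$, and let $X_k$ be the number of connection paths that visit $k$. Then
\[
\E[X_k\mathbf 1_{\mathcal E}]\le\int\Pr[\mathcal E,\text{ and }k_1,\dots,k_r\text{ are uncovered}]\,d\nu .
\]
\end{lemma}
\begin{proof}
Fix a trail with distinct clients, and let $Y_\ell=C(\omega_\ell)\cup\dots\cup C(\omega_r)$. If $k_{\ell-1}$ owns $\omega_\ell$ for all $\ell$, then $k_{\ell-1}$ has the smallest rank in $Y_\ell$, and is not in $Y_{\ell+1}$, for all $\ell$. Given the first element of a set in a uniformly random order, the order of the others is still uniform. So this event has probability at most $\prod_\ell1/|Y_\ell|\le\prod_\ell1/|C(\omega_\ell)|$. The tokens of $k_1,\dots,k_r$ have joint density one, and they are independent of $\sigma_k$, the ranks, and the rings. Summing over the clients and integrating over the tokens gives the bound.
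\end{proof}

\begin{claim}\label{cl:ext}
Fix a trail of length $\ell$. The integral of $\exp(-2\sum_{m>\ell}\delta_m)$ over all its extensions, including the empty one, is at most $1+\delta_\ell$.
\end{claim}
\begin{proof}
We prove this for extensions by at most $R$ steps, by induction on $R$, and let $R\to\infty$. The empty extension contributes $1$. The choice of $(\omega_{\ell+1},k_{\ell+1})$ has total mass $\delta_\ell$. By induction, each such choice contributes at most $e^{-2\delta_{\ell+1}}(1+\delta_{\ell+1})\le1$.
\end{proof}

\subsubsection{Expected number of connection paths making a move}

\begin{lemma}\label{lem:load}
In any configuration, let $k$ be a client and $B\subseteq S_k$ a measurable set. For each of the following, the expected number of connection paths that make such a move is at most $2e^{-2}\mu(B)$:
\begin{enumerate}
\item[(a)] a token move from $k$ into $B$;
\item[(b)] an owner move from $B$ to $k$;
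\item[(c)] a clock move from $k$ into $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{lem:trail} to the event that $k$ is uncovered and $\sigma_k\in B$. The integrand is $\mu(B)\,e^{-2}\exp(-2\sum_{m\ge1}\delta_m)$. Now use Claim~\ref{cl:ext} with $\ell=0$ and $\delta_0=1$.

(b) The proof of Lemma~\ref{lem:trail} bounds each trail separately, so we may restrict the integral to trails with $r\ge1$ and $\omega_1\in B$. The sets $S_{k_1},N_2,\dots,N_r$ are disjoint and must contain no early copy. This has probability $e^{-2}\exp(-2\sum_{m\ge2}\delta_m)$. The choice of $(\omega_1,k_1)$ has mass $\mu(B)$, and by Claim~\ref{cl:ext} each choice contributes at most $e^{-2}(1+\delta_1)\le2e^{-2}$.

(c) Here $k$ is covered, so $r\ge1$. The first ring in $S_k$ is some $(\omega,\tau)\in B\times[0,2]$. No other ring can lie in the disjoint regions
\[
(S_{k_1}\cup N_2\cup\dots\cup N_r)\times[0,2]\qquad\text{and}\qquad(S_k\setminus S_{k_1})\times[0,\tau].
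\]
Both $S_k$ and $S_{k_1}$ have measure one, so $\mu(S_k\setminus S_{k_1})=\delta_1$. By the Mecke formula, the integrand in Lemma~\ref{lem:trail} is at most
\[
\mu(B)\,e^{-2}\exp\Bigl(-2\sum_{m\ge2}\delta_m\Bigr)\int_0^2e^{-\tau\delta_1}\,d\tau .
\]
The choice of $(\omega_1,k_1)$ has mass one. By Claim~\ref{cl:ext}, it remains to check that $(1+\delta_1)\int_0^2e^{-\tau\delta_1}d\tau\le2$. This is clear for $\delta_1=0$. Otherwise it reads $(1+\delta_1)(1-e^{-2\delta_1})\le2\delta_1$, which is equivalent to $\tanh\delta_1\le\delta_1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:conn}]
Let $L=\sum_{i,j}d_t(i,j)x_{ij}^t=\sum_j\int_{S_j^t}d_t(\omega,j)\,d\mu(\omega)$. We consider the three cases of the algorithm.

A covered client pays at most the sum of its distances to all early copies in its set. In expectation these sums total $2L$.

For $B\subseteq S_j^t$, the first ring in $S_j^t$ is late and lies in $B$ with probability $(e^{-2}-e^{-\gamma})\mu(B)$. So the second case contributes $(e^{-2}-e^{-\gamma})L$.

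In the third case, the triangle inequality bounds the cost of a client by the length of its connection path. By Lemma~\ref{lem:load}, all connection paths together have expected length at most $6e^{-2}L$. A client uses its path only if its set contains no late copy. This has probability $e^{2-\gamma}$ and is independent of the paths. So the third case contributes at most $6e^{-\gamma}L$.
\end{proof}

\subsection{Bounding the switching cost}

We first analyze the lazy rule.

\begin{lemma}\label{lem:lazy}
For every client $j$, the expected number of times the lazy rule changes what it holds, counting changes to and from $\bot$, is at most $(\frac12+\frac{49}{6}e^{-2})\sum_{t<T}\Delta_j^t$.
\end{lemma}
\begin{proof}
Let $H(0)=0$ and $H(2^a)=a+2$ for integers $a\ge0$, and interpolate linearly. The increments $w(n)=H(n)-H(n-1)$ satisfy
\[
w(1)=2,\qquad w(2)=1,\qquad w(3)=w(4)=\tfrac12,\qquad w(n)\le\tfrac14\ \text{ for }n\ge5 .
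\]
The function $H$ is concave, and $H(2n)=H(n)+1$ for $n\ge1$. Hence, for nonnegative integers $n,n'$ that are not both zero,
\begin{equation}\label{eq:H}
H(n+n')\ge1+\tfrac12\bigl(H(n)+H(n')\bigr).
\end{equation}
Indeed, if both are positive, then $H(n+n')\ge\frac12(H(2n)+H(2n'))$. If one is zero, \eqref{eq:H} follows from $H(1)=2$.

Almost surely, early copies enter and leave $S_j^s$ at distinct, non-integral moments. Give each departure the weight $w(n)$, where $n$ is the number of copies present just before it. Let $s_1<\dots<s_m$ be the moments at which the rule makes a change, and let $s_0=1$. Let $n_\ell$ be the number of copies present just after $s_\ell$, and $n_*$ the number present at $T$.

By the selection rule, each of the $n_{\ell-1}$ copies present just after $s_{\ell-1}$ departs during $(s_{\ell-1},s_\ell]$. Just before the $r$-th last departure of this interval, at most $n_\ell+r$ copies are present. Since $w$ is nonincreasing, the departures in the interval have total weight at least
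\[
\sum_{r=1}^{n_{\ell-1}}w(n_\ell+r)=H(n_{\ell-1}+n_\ell)-H(n_\ell)\ge1+\tfrac12\bigl(H(n_{\ell-1})-H(n_\ell)\bigr).
\]
Here \eqref{eq:H} applies, because $n_{\ell-1}=0$ implies $n_\ell=1$. The departures after $s_m$ have weight at least $\max\{0,H(n_m)-H(n_*)\}\ge\frac12(H(n_m)-H(n_*))$. Summing,
\[
m\le(\text{total weight of all departures})+\tfrac12\bigl(H(n_*)-H(n_0)\bigr).
\]
Both $n_0$ and $n_*$ are Poisson with mean $2$, so the last term has expectation zero.

The copies that leave during $[t,t+1]$ have measure $\Delta_j^t$, and $\mu(S_j^s)=1$ at all times. By the Mecke formula, the departures in this interval have expected weight $2\Delta_j^t\,\E\,w(1+X)$, where $X$ is Poisson with mean $2$. Finally,
\[
\E\,w(1+X)\le e^{-2}\Bigl(2+2+1+\frac23\Bigr)+\frac14\Bigl(1-\frac{19}{3}e^{-2}\Bigr)=\frac14+\frac{49}{12}e^{-2}.\qedhere
\]
\end{proof}

Next we show that connection paths are stable.

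\begin{lemma}\label{lem:stable}
The expected number of clients that are uncovered at both $t$ and $t+1$, and have different connection paths at these two steps, is at most $10e^{-2}\sum_k\Delta_k^t$.
\end{lemma}
\begin{proof}
Pass from step $t$ to step $t+1$ by updating the set and token of one client at a time. Every intermediate state is a configuration, and a client uncovered at both steps is uncovered in all of them. Consider the update of client $k$, from $S=S_k^t$ to $S'=S_k^{t+1}$. Take a path that changes in this update, and look at the first place where it behaves differently.

Suppose this place is a client. The move from a client depends only on its own set and token and on the rings, so the client is $k$. If $k$ is uncovered both before and after the update, then its token has changed, so the old path makes a token move from $k$ into $S\setminus S'$. Otherwise the first ring in $S\cup S'$ is early. It does not lie in $S\cap S'$, or both paths would end there. So the old path makes a clock move from $k$ into $S\setminus S'$, or the new path makes one into $S'\setminus S$.

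Suppose instead that the place is a token $\omega$ whose owner changes. Then either $\omega\in S\setminus S'$ and $k$ is the old owner, or $\omega\in S'\setminus S$ and $k$ is the new owner. Both paths reach $\omega$ from the same client. This client is not $k$, because $\omega\notin S\cap S'$. So the old path makes an owner move from $S\setminus S'$ to $k$, or the new path makes one from $S'\setminus S$ to $k$.

By Lemma~\ref{lem:load}, each of these five possibilities accounts for at most $2e^{-2}\Delta_k^t$ paths in expectation. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:switch}]
Suppose that $j$ switches between $t$ and $t+1$. If $j$ is covered at one of the two steps, then the lazy rule makes a change during $[t,t+1]$, and Lemma~\ref{lem:lazy} counts it. So assume that $j$ is uncovered at both.

If $S_j^t\cup S_j^{t+1}$ contains a late copy, then the first ring in this union must lie in the symmetric difference. This has probability at most $2\Delta_j^t\int_2^\gamma e^{-\tau}d\tau=2(e^{-2}-e^{-\gamma})\Delta_j^t$.

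Otherwise $j$ is counted in Lemma~\ref{lem:stable}, and in addition $S_j^t$ contains no late copy. The latter is an independent event of probability $e^{2-\gamma}$. The total coefficient is therefore
\[
\frac12+\frac{49}{6}e^{-2}+2(e^{-2}-e^{-\gamma})+10e^{-\gamma}=\frac12+\frac{61}{6}e^{-2}+8e^{-\gamma}.\qedhere
\]
\end{proof}

\section{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
There is a constant $\delta>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, dynamic facility location has no randomized polynomial-time $(\alpha+\delta)$-approximation algorithm. This holds even if all opening costs are equal and $T$ is a constant.
\end{theorem}

We reduce from label cover.

\begin{fact}[\cite{ALMSS,Raz}; see also \cite{Fei}]\label{fact:lc}
For every $\varepsilon>0$ there are a finite set $\Sigma$ and an integer $K$ for which the following is NP-hard. Given a biregular bipartite graph on $V\cup U$ with a map $\pi_{vu}:\Sigma\to[K]$ on each edge, distinguish between two cases:
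\begin{itemize}
\item YES: some labels $\lambda_v\in\Sigma$ and $\ell_u\in[K]$ satisfy $\pi_{vu}(\lambda_v)=\ell_u$ on every edge.
\item NO: no labeling satisfies more than an $\varepsilon$ fraction of the edges.
\end{itemize}
\end{fact}

\subsection{The reduction}

Let $c=1.49$. A large integer $W\ge50$ and a small rational $\eta>0$ are absolute constants, fixed at the end of the proof. After them we choose, in this order, $\varepsilon$ small, integer constants $D$ and $Q$ large, and $N$ a large polynomial in $|V|$. We write $o(1)$ for errors that these later choices make arbitrarily small.

\paragraph{Facilities and clients.}
The facilities are the triples in $V\times\Sigma\times[N]$. Put $k=|V|N$. A random \emph{menu} for $u\in U$ consists of $K$ independent \emph{slots}. To form slot $\ell$, pick a uniformly random neighbor $v$ of $u$. Then, for each $\lambda$ with $\pi_{vu}(\lambda)=\ell$, include the facility $(v,\lambda,r)$ with a fresh uniform $r\in[N]$. The clients are sampled independently and are of two kinds.
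\begin{itemize}
\item There are $Dk$ \emph{residents}. Each picks a uniform $u$ and one menu for $u$.
\item There are $\eta cDk/2$ \emph{commuters}. Each picks a uniform $u$ and two independent menus for $u$, called its \emph{sides}. It also picks a uniform permutation $\varphi$ of $[K]$ and a uniform \emph{color} $\chi\in\{0,\dots,Q-1\}$.
\end{itemize}
Let $G$ be the bipartite multigraph joining each client to the facilities in its menus.

\paragraph{Time and costs.}
Let $P=QK$ and $T=WP$. The edges of residents have length $c/P$ and are always \emph{alive}. The edges of commuters have length $1/P$, and initially only those of the first side are alive. For each $\ell\in[K]$ and $m=0,\dots,W-1$, the two slots numbered $\ell$ exchange their status between steps $t$ and $t+1$, where
\[
t=mP+\chi K+\varphi(\ell).
\]
The $K$ exchanges with the same $m$ form a \emph{burst}, and the $P-K+1$ steps between consecutive bursts form a \emph{rest}. In each rest exactly one side is alive, and the sides alternate. An edge of a commuter is alive for at most $P$ consecutive steps. Every rest of a commuter contains a whole burst of every commuter of another color.

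Let $d_t$ be the shortest-path metric of the edges alive at step $t$, truncated at $5W$. Let $g=1$, and let every facility cost $(\alpha-1)Dc/P$ per step. (Rounding this number to a rational adds only an $o(1)$ relative error.)

\paragraph{Cleaning.}
Delete every client on a cycle of $G$ of length at most $10WP$, and every commuter that shares a facility with another commuter of its color. With probability $1-o(1)$ this deletes $o(1)\cdot k$ clients. To see this, allow the constants in $O(\cdot)$ to depend on $K,\Sigma,D$ in this paragraph. A client is joined to two given facilities with probability $O(N^{-2})$. So the expected number of cycles of length $2r$ is at most $O(k)^{2r}O(N^{-2})^r=O(|V|)^{2r}$, which does not grow with $N$. By biregularity, a given facility lies in a random menu with probability at most $1/k$. So a commuter shares a facility with $O(1)$ others in expectation, and each of them has its color with probability $1/Q$.

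\paragraph{The YES case.}
Put $Z=DkcW$. Open the $k$ facilities $(v,\lambda_v,r)$ at all steps, at cost $(\alpha-1)Z$. In every menu for $u$, slot $\ell_u$ contains an open facility. Using these slots, a resident pays at most $cW$ and a commuter at most $2W$. The total cost is at most $(\alpha+\eta)Z$.

\subsection{Bounding the cost of one client}

Fix any solution, and let $A=\bigcap_tA_t$ be the set of facilities that are always open. A set of facilities \emph{hits} a slot or a menu if it intersects it, and \emph{misses} it otherwise. The \emph{cost} of a client is its connection cost plus its switching cost.

The lower bounds below are less than $5W$, so we may assume that the client in question never uses a facility at distance $5W$. By the girth of $G$, each facility it uses is then joined to it by a unique path of fewer than $5WP$ edges. This path is alive whenever the facility is used, and its length is the distance. We call the facility \emph{direct} if the path is a single edge. Otherwise the path has at least three edges, and the facility is reached \emph{via} the next client on the path.

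\begin{lemma}\label{lem:res}
Let $\kappa=0.02/(cW)$. A resident with menu $M$ has cost at least
\[
cW\Bigl(1+\kappa\,\one{A\text{ misses }M}+\frac{2-\kappa}{T}\sum_t\one{A_t\text{ misses }M}\Bigr).
\]
\end{lemma}
\begin{proof}
Every step costs at least $c/P$, which suffices if $A$ hits $M$. Otherwise, let $h$ be the fraction of steps at which $A_t$ hits $M$. We must prove the bound $3cW-2cWh+0.02h$.

Split the time into $m$ maximal stays at one facility, and suppose that $m'$ of them are via a commuter. A step costs $c/P$ at a direct facility, at least $3c/P$ via a resident, and at least $(c+2)/P$ via a commuter. A stay via a commuter lasts at most $P$ steps, so it saves at most $2c-2=0.98$ relative to the rate $3c/P$. The cost is therefore at least
\[
3cW-2cWh+(m-1)-0.98m'.
\]
If some stay is direct, then $m\ge2$ because $A$ misses $M$, and $m'\le m-1$. Hence $(m-1)-0.98m'\ge0.02$, as needed.

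If no stay is direct, we may omit the term $-2cWh$, and it suffices to show $(m-1)-0.98m'\ge0$. This is clear if $m'<m$. If $m'=m$, it holds because then $m\ge W\ge50$.
\end{proof}

For a commuter $j$, call a slot \emph{good} if $A$ hits it. Let $e_j\in\{0,1,2\}$ be the number of sides with no good slot. Call $j$ \emph{blocked} if no $\ell\in[K]$ is good on both sides and, when the good slots are listed in the order $\varphi$, the sequence of their sides has exactly two or three maximal runs. Put
\[
\psi_j(A)=2+1.49\,e_j+\tfrac12\one{j\text{ is blocked}}\le4.98 .
\]
Let $h_j(B)$ be the number of slots of $j$ hit by a set $B$, and put $\theta_j=\frac1P\sum_t\bigl(h_j(A_t)-h_j(A)\bigr)$.

\begin{lemma}\label{lem:com}
A commuter $j$ has cost at least $W\psi_j(A)-O(1+W/Q+W\theta_j)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
We may assume $\theta_j<1/2$ and $Q\ge2$. Every step costs at least $1/P$. The first edge of the path to the current facility lies on different sides in consecutive rests, so there is a switch in every burst between two rests. This gives a basic cost of $2W-O(1)$.

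The commuter spends at most $P\theta_j$ steps at direct facilities in slots that are not good. At a loss of $2\theta_j$, we count these steps as costing $3/P$. Now every step not spent at a direct facility in a good slot costs at least $3/P$.

Consider a rest whose side has no good slot. Its connection cost exceeds the basic cost by at least $2(1-1/Q)$. If the commuter switches within the rest, it pays $1$ more. Suppose it stays at one facility throughout. This facility is not direct, since $\theta_j<1/2$. It is not reached via a commuter, since that commuter would have another color, and so each of its edges would be dead at some step of the rest. So it is reached via a resident, at cost at least $(1+2c)/P=3.98/P$ per step. In both cases the rest has excess at least $2.98(1-1/Q)$. There are $e_jW/2-O(1)$ such rests. This proves the lemma when $j$ is not blocked.

Now let $j$ be blocked, so that $e_j=0$. The good slots of one side, say the first, form a single run. Call a rest \emph{wasted} if the commuter is never at a direct facility in a good slot during it. In each other rest, mark one step at which it is at such a facility.

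Consider three consecutive rests, none wasted, on the first, second, and first side. Let $\ell_1,\ell_2,\ell_3$ be the slots used at their marked steps. Suppose there are only two switches between the first and the last of these steps. Then each of the later two facilities is entered straight from the previous one, so its edge comes alive no later than the previous edge dies. This gives $\varphi(\ell_1)\ge\varphi(\ell_2)\ge\varphi(\ell_3)$, which is impossible because the first side forms a single run. Hence there is a third switch.

There are $W/2-O(1)$ triples of consecutive rests that start on the first side, and their marked time ranges do not overlap. A wasted rest spoils at most two triples, and it has excess connection cost at least $2(1-1/Q)$. The total excess is thus at least $W/2-O(1+W/Q)$.
\end{proof}

\subsection{Bounding the total cost}

Assume now that we are in the NO case. For a set $B$ of facilities, let $q_\ell(B,u)$ be the probability that $B$ hits slot $\ell$ of a random menu for $u$. Put $a(B,u)=\sum_\ell q_\ell(B,u)$ and $q(B,u)=\max_\ell q_\ell(B,u)$. Below, $u$ and $t$ are uniformly random.

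\begin{lemma}\label{lem:spread}
For every $B$, we have $\E_u\,a(B,u)\le|B|/k$ and $\E_u\,q(B,u)\le\sqrt\varepsilon\,(1+|B|/k)$.
\end{lemma}
\begin{proof}
For each $v$, form a random list $L_v$ by including $\lambda$ if $(v,\lambda,r)\in B$ for a fresh uniform $r$. Then $q_\ell(B,u)=\Pr[\ell\in\pi_{vu}(L_v)]$ for a random neighbor $v$ of $u$. Also $\E|L_v|=|B|/k$ for uniform $v$, which gives the first bound.

Label each $u$ by an $\ell$ maximizing $q_\ell(B,u)$, and each $v$ by a random element of $L_v$ (arbitrarily if $L_v$ is empty). The expected fraction of satisfied edges is at most $\varepsilon$, and it is at least $\sqrt\varepsilon\,\bigl(\E_u\,q(B,u)-\Pr[|L_v|>1/\sqrt\varepsilon]\bigr)$. Markov's inequality gives the second bound.
\end{proof}

By a theorem of Barbour and Hall~\cite{BH}, a sum of independent Bernoulli variables with means $q_\ell$ is within total variation distance $\max_\ell q_\ell$ of the Poisson distribution with the same mean. In particular, $B$ misses a random menu for $u$ with probability at least $e^{-a(B,u)}-q(B,u)$.

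For commuters, suppose first that the two sides have independent Poisson numbers of good slots, each with mean $a$, listed in random order. Given that there are $n$ in total, their sides are independent fair bits. There are then two or three runs with probability $\bigl(\binom{n-1}{1}+\binom{n-1}{2}\bigr)2^{1-n}=\binom n2 2^{1-n}$. Averaging over $n$ gives
\[
\sum_{n\ge2}e^{-2a}\frac{(2a)^n}{n!}\binom n2 2^{1-n}=a^2e^{-a}.
\]
For an actual commuter, some $\ell$ is good on both sides with probability at most $a(A,u)\,q(A,u)$. Consequently, for every fixed set $A$ and every $u$ with $a(A,u)\le2$, a random commuter for $u$ satisfies
\begin{equation}\label{eq:psi}
\E\,\psi_j(A)\ge\Psi(a(A,u))-O(q(A,u)),\qquad \Psi(a)=2+\bigl(2.98+\tfrac12a^2\bigr)e^{-a}.
\end{equation}
Since $2\alpha=2+4e^{-\alpha}$, $\alpha^2>2.14$, and $e^{-\alpha}>0.23$,
\begin{equation}\label{eq:margin}
\Psi(\alpha)>2\alpha+0.011 .
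\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
There are $2^{k|\Sigma|}$ sets $B$ of facilities. For large $D$, Hoeffding's inequality and a union bound show that the following holds with probability $1-o(1)$. For every $B$, the averages of $\one{B\text{ misses }M}$ over the residents, and of $\psi_j(B)$ and $h_j(B)$ over the commuters, are within $o(1)$ of their expectations. We assume this, and that the cleaning deletes $o(1)\cdot k$ clients. The deletions reduce the sum of our lower bounds by only $o(1)\cdot Z$.

Consider a solution of cost at most $(\alpha^2+2\eta)Z$. Its opening cost is $(\alpha-1)Z\,\E_t|A_t|/k$, so $|A|/k\le\E_t|A_t|/k=O(1)$. By Lemma~\ref{lem:spread}, both $\E\,q(A,u)$ and $\E\,q(A_t,u)$ are $o(1)$. Put $a=a(A,u)$ and $b=a(A_t,u)$, so that $0\le a\le b$. By Lemmas~\ref{lem:res} and~\ref{lem:spread}, the opening cost plus the cost of the residents is at least $(\E\,\Phi(a,b)-o(1))Z$, where
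\[
\Phi(a,b)=(\alpha-1)b+1+2e^{-b}+\kappa\,(e^{-a}-e^{-b}).
\]
On $\{0\le a\le b\}$, the function $\Phi$ has minimum $\alpha^2$, attained only at $a=b=\alpha$, and it grows linearly in $b$. By compactness, for every $\xi>0$ there is therefore $\zeta>0$, depending only on $\xi$ and $W$, such that
\[
\Phi(a,b)\ge\alpha^2+\zeta\,\bigl(|a-\alpha|+|b-\alpha|-\xi\bigr).
\]
Let $R=\E[\,|a-\alpha|+|b-\alpha|\,]$. Our assumption on the cost gives $R\le\xi+2\eta/\zeta+o(1)$.

The function $\Psi$ is bounded and Lipschitz, and $\Pr[a>2]\le2R$. By \eqref{eq:psi}, the average of $\psi_j(A)$ is at least $\Psi(\alpha)-O(R)-o(1)$. The average of $\theta_j$ is $2W\,\E[b-a]+o(1)\le2WR+o(1)$. By Lemma~\ref{lem:com}, the average cost of a commuter is at least
\[
W\bigl(\Psi(\alpha)-O(1/W)-O(WR)-o(1)\bigr),
\]
with absolute implied constants. We now fix $W$ large, then $\xi$ small, and then $\eta$ small. By \eqref{eq:margin}, this average is then at least $(2\alpha+0.01)W$, so the commuters pay at least $(\alpha+0.005)\eta Z$ in total.

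Making the $o(1)$ terms small compared with $\eta$, we conclude that in the NO case every solution costs at least
\[
\bigl(\alpha(\alpha+\eta)+0.004\eta\bigr)Z.
\]
In the YES case the optimum is at most $(\alpha+\eta)Z$. Let $\delta=0.002\eta/(\alpha+\eta)$. By Markov's inequality, a constant number of runs of an algorithm with expected ratio $\alpha+\delta$ distinguishes the two cases of Fact~\ref{fact:lc} with bounded error.
\end{proof}

\end{document}
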